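# A short proof of the thick point theorem for the Gaussian free field in dimensions three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Chen proved that the $\gamma$-thick points of the Gaussian free field on $\mathbb R^\nu$, $\nu\ge3$, form a set of Hausdorff dimension $\nu(1-\gamma)$. We give a short, self-contained proof of this theorem and of its sequential version. The main probabilistic tools are Kolmogorov's continuity criterion and Slepian's inequality. No second moment method, energy estimate or zero–one law is needed.

## 1. Introduction

Let $\nu\ge3$ and $K=[-1,1]^\nu$. The Gaussian free field $h$ is the centred Gaussian process, indexed by real distributions in $H^{-1}(\mathbb R^\nu)$, with covariance
$$
\mathbb E\,h(\sigma)h(\sigma')=\frac1{(2\pi)^\nu}\int_{\mathbb R^\nu}\frac{\hat\sigma(\xi)\,\overline{\hat\sigma'(\xi)}}{1+|\xi|^2}\,d\xi .
$$
Let $\sigma_{x,t}$ be the uniform probability measure on the sphere with centre $x$ and radius $t$. Let $h_t(x)=h(\sigma_{x,t})$, taken in its jointly continuous version, and put
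$$
G(t)=\mathbb E\,h_t(x)^2,\qquad R(x,t)=\frac{h_t(x)}{\sqrt{2\nu\,G(t)\log(1/t)}} .
$$
Chen [2] multiplies $h_t$ by a positive deterministic function of $t$. This does not change $R$.

Fix any sequence $r_k\in(0,1)$ such that
$$
\log r_{k-1}/\log r_k\to0, \tag{1}
$$
for example $r_k=2^{-k!}$. For $\gamma\ge0$, the sets of *thick points* and *sequential thick points* are
$$
T^\gamma=\Big\{x\in K:\limsup_{t\downarrow0}R(x,t)\ge\sqrt\gamma\Big\},\qquad
S^\gamma=\Big\{x\in K:\lim_{k\to\infty}R(x,r_k)=\sqrt\gamma\Big\}.
$$
By (1), $\log(1/r_k)$ eventually at least doubles at each step. Hence $\sum_k1/\log(1/r_k)$ and $\sum_kr_k$ converge, and $S^\gamma\subset T^\gamma$.

**Theorem.** *Almost surely:*

1. *$T^\gamma=\emptyset$ for all $\gamma>1$.*
2. *Lebesgue-almost every $x\in K$ lies in $S^0$, and hence in $T^0$.*
3. *For all $\gamma\in[0,1]$, the set $S^\gamma$ is nonempty and*
$$\dim_{\mathcal H}S^\gamma=\dim_{\mathcal H}T^\gamma=\nu(1-\gamma).$$

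### Previous work

The theorem is due to Chen [2, Theorems 9 and 15 of the arXiv version]. There it is stated for each fixed $\gamma$, under the stronger condition $k^2\log r_{k-1}/\log r_k\to0$, and without the assertion that $S^1$ is nonempty.

Chen's proof adapts the method of Hu, Miller and Peres [5] for the planar field. The upper bound uses metric entropy and the Borell–TIS inequality. The lower bound estimates two-point probabilities of multiscale events in four geometric cases, two of them by repeated Gaussian conditioning. It then bounds the second moments and energies of a sequence of random measures, extracts a weak limit, and applies a zero–one law. Chen later recovered thick point results from a more general theory of "steep points" [3], which follows a similar strategy. I know of no other proof.

The theorem resembles that of Orey and Taylor [8] on Brownian fast points. There is general machinery for limsup sets of that kind, notably that of Khoshnevisan, Peres and Xiao [6], which starts from a variance estimate for the number of exceptional cubes. We need neither that machinery nor such an estimate.

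### What is new

The contribution is the proof, which rests on two observations.

* The field $t^{(\nu-1)/2}h_t(x)$ satisfies a Brownian increment bound on all of $K\times[0,1]$, *including $t=0$*. One application of the ordinary Kolmogorov criterion therefore gives all the regularity needed, at all scales at once.
* The lower bound needs no information on the joint law of different scales. At radius $t=r_k$, *every* cube of side about $t^{1-\gamma}$ contains a point where $R\approx\sqrt\gamma$. So one can choose a proportion $1-\gamma$ of the binary digits of a point freely, and use the others to make it thick.

The three small improvements in the statement come at no extra cost: one null set for all $\gamma$, nonemptiness at $\gamma=1$, and the weaker condition (1).

Several ingredients are classical. Cantor constructions along lacunary scales go back to Jarník's theorem (see [4, Chapters 4 and 10]) and to [8]. Comparison with an equicorrelated vector is a standard device for Gaussian maxima. The upper bound is the usual first moment covering argument, as in [5].

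Sections 2–4 contain the whole proof and use no result from [2] or [3]. Section 5 treats the remaining results of [2] on thick points: the absence of perfect thick points, and fields of higher order.

### Standard facts used

* **Kolmogorov's criterion** [9, Chapter I, §2]. A centred Gaussian process on a compact box with $\mathbb E|Z(u)-Z(u')|^2\le C|u-u'|$ has a version that is Hölder continuous of every order less than $1/2$.
* **Slepian's inequality** [1, §2.2]. Let $g,g'$ be centred Gaussian vectors with unit variances and $\mathbb Eg_ig_j\le\mathbb Eg_i'g_j'$ for all $i,j$. Then $\mathbb P(\max g_i\le a)\le\mathbb P(\max g_i'\le a)$ for all $a$.
* **Gaussian tails.** A standard normal $\eta$ satisfies $\mathbb P(\eta>a)\le e^{-a^2/2}$ for $a\ge0$, and $\mathbb P(\eta>a)=e^{-(1+o(1))a^2/2}$ as $a\to\infty$.
* **Mass distribution principle** [4, §4.1]. If $E$ carries a probability measure $\mu$ with $\mu(U)\le C(\operatorname{diam}U)^\alpha$ for all small Borel sets $U$, then $\dim_{\mathcal H}E\ge\alpha$.
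* **Bessel functions** [7, §§3.1–3.3, 7.21]. We have $\hat\sigma_{x,t}(\xi)=e^{ix\cdot\xi}j(t|\xi|)$, where $j(r)=c_\nu r^{1-\nu/2}J_{\nu/2-1}(r)$. The function $j$ is entire. It and each of its derivatives are $O(r^{-(\nu-1)/2})$ as $r\to\infty$, since $J_a(r)=O(r^{-1/2})$ and $2J_a'=J_{a-1}-J_{a+1}$.

Constants $C$ may change from line to line.

## 2. A change of normalisation

Put $\kappa=(\nu-1)/2\ge1$ and
$$
Z(x,t)=c\,t^\kappa h_t(x),\qquad Z(x,0)=0,
$$
with a constant $c>0$ chosen below. By the definition of $h$,
$$
\mathbb E\,Z(x,t)Z(y,s)=\int e^{i(x-y)\cdot\xi}\,\Psi(t|\xi|)\,\Psi(s|\xi|)\,w(|\xi|)\,\frac{d\xi}{|\xi|^{\nu+1}}, \tag{2}
$$
where $w(r)=r^2/(1+r^2)$ and $\Psi(r)$ is a constant multiple of $r^\kappa j(r)$. We use only the following properties:

> $\Psi$ is bounded, Lipschitz and not identically zero on $[0,\infty)$, with $\Psi(0)=0$. Also $0\le w\le1$, and $w(r)\to1$ as $r\to\infty$.

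In polar coordinates,
$$
\int\min(1,\delta|\xi|)^2\,\frac{d\xi}{|\xi|^{\nu+1}}=C\delta . \tag{3}
$$
In particular $f(\xi)=\Psi(|\xi|)^2|\xi|^{-\nu-1}$ is integrable. Choose $c$ so that $\int f=1$.

**Lemma 1.**

(a) *The variance $v(t)=\mathbb EZ(x,t)^2$ satisfies $v(t)\le t$, and $v(t)/t\to1$ as $t\to0$.*

(b) *$\rho(t):=\sup\{|\operatorname{Corr}(Z(x,t),Z(y,t))|:|x-y|\ge t\log(1/t)\}\to0$ as $t\to0$.*

(c) *$\mathbb E|Z(u)-Z(u')|^2\le C|u-u'|$ for all $u,u'\in K\times[0,1]$.*

*Proof.* Rescaling $\xi$ in (2) gives
$$
t^{-1}\,\mathbb E\,Z(x,t)Z(y,t)=\int e^{i(x-y)\cdot\xi/t}\,w(|\xi|/t)\,f(\xi)\,d\xi .
$$
This is at most $1$. It differs from $\hat f((x-y)/t)$ by at most $\int(1-w(|\xi|/t))f(\xi)\,d\xi$, which tends to $0$ by dominated convergence. Now (a) follows from $\hat f(0)=1$, and (b) from the Riemann–Lebesgue lemma.

The function $(x,t)\mapsto e^{ix\cdot\xi}\Psi(t|\xi|)$ is bounded by $C$ and has Lipschitz constant at most $C|\xi|$. So (c) follows from (2) and (3) with $\delta=|u-u'|$. ∎

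By (c) and Kolmogorov's criterion, $Z$ is almost surely Hölder continuous on $K\times[0,1]$ of every order less than $1/2$. Take an order greater than $1/(2+2\varepsilon)$. It follows that, almost surely, for every $\varepsilon>0$ and all sufficiently small $t$,
$$
|Z(u)-Z(u')|\le\sqrt t\quad\text{whenever}\quad|u-u'|\le t^{1+\varepsilon}. \tag{4}
$$

Finally, put
$$
\varphi(t)=\sqrt{2\nu t\log(1/t)},\qquad Y(x,t)=Z(x,t)/\varphi(t).
$$
Then $R=Y\sqrt{t/v(t)}$. By (a), we may replace $R$ by $Y$ in the definitions of $T^\gamma$ and $S^\gamma$.

## 3. The upper bound, and parts 1 and 2

Fix rational numbers $\beta,\varepsilon>0$. For $n\ge2$, choose a $2^{-n(1+\varepsilon)}$-net in $K\times[2^{-n},2^{1-n}]$ with at most $C2^{n(\nu+(\nu+1)\varepsilon)}$ points. Let $H_n$ be the set of net points $(y,s)$ with $Y(y,s)>\sqrt\beta$. Since $v(s)\le s$, a net point $(y,s)$ lies in $H_n$ with probability at most $s^{\nu\beta}$. Hence
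$$
\mathbb E|H_n|\le C2^{nd},\qquad d=\nu(1-\beta)+(\nu+1)\varepsilon .
$$
Therefore, almost surely,
$$
\sum_n|H_n|\,2^{-n\alpha}<\infty\quad\text{for every }\alpha>d. \tag{5}
$$

Let $t\in[2^{-n},2^{1-n}]$, and let $(y,s)$ be a point of the $n$th net nearest to $(x,t)$. As $n\to\infty$ we have $s/t\to1$, and (4) gives $|Z(y,s)-Z(x,t)|\le2^{-n/2}=o(\varphi(t))$. Thus
$$Y(y,s)=(1+o(1))Y(x,t)+o(1).$$
It follows that, for all $\gamma>\beta$ and all $m\ge 2$,
$$
T^\gamma\subset\bigcup_{n\ge m}\ \bigcup_{(y,s)\in H_n}B(y,2^{-n}). \tag{6}
$$

If $0<\gamma\le1$, then (5) and (6) give $\dim_{\mathcal H}T^\gamma\le d$. Letting $\beta\uparrow\gamma$ and $\varepsilon\downarrow0$ gives
$$
\dim_{\mathcal H}T^\gamma\le\nu(1-\gamma).
$$

If $\gamma>1$, choose $\beta\in(1,\gamma)$ and $\varepsilon$ so that $d<0$. By (5) with $\alpha=0$, the set $H_n$ is empty for all large $n$. So $T^\gamma=\emptyset$ by (6). This proves part 1.

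For part 2, note that
$$
\mathbb E\int_K\sum_kY(x,r_k)^2\,dx\le\sum_k\frac{C}{\log(1/r_k)}<\infty .
$$
So almost surely $Y(x,r_k)\to0$ for almost every $x$. This also proves part 3 for $\gamma=0$.

## 4. The lower bound

A *dyadic cube of generation $n\ge0$* is a closed cube $2^{-n}(z+[0,1]^\nu)\subset K$ with $z\in\mathbb Z^\nu$. It has $2^\nu$ *children* in generation $n+1$.

### One scale

**Lemma 2.** *Let $0<\beta<\beta'<1$. Almost surely, for all large $k$, the function $Y(\cdot,r_k)$ takes the value $\sqrt\beta$ in every dyadic cube of side at least $r_k^{1-\beta'}$.*

*Proof.* Fix $\beta_1\in(\beta,\beta')$. Let $t$ be small, and write $\lambda=\sqrt{2\nu\log(1/t)}$ and $\rho=\rho(t)$.

A cube $Q$ of side at least $t^{1-\beta'}$ contains a grid $y_1,\dots,y_N$ of spacing $t\log(1/t)$ with $N=t^{-\nu\beta'+o(1)}$. The standard normal variables $g_i=Z(y_i,t)/\sqrt{v(t)}$ have pairwise correlations at most $\rho$. We compare them with
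$$
g_i'=\sqrt{1-\rho}\;\eta_i+\sqrt\rho\;\eta_0,
$$
where $\eta_0,\dots,\eta_N$ are independent standard normal variables. For small $t$, the Gaussian tail estimates give
$$
\mathbb P\Big(\max_{1\le i\le N}\eta_i\le\lambda\sqrt{\beta_1}\Big)=\big(1-t^{\nu\beta_1+o(1)}\big)^N\le\exp\big(-t^{-\nu(\beta'-\beta_1)+o(1)}\big)\le t^{2\nu}
$$
and $\mathbb P(\eta_0<-\lambda\sqrt2)\le t^{2\nu}$. Outside these two events,
$$
\max_ig_i'\ge\lambda\Big(\sqrt{(1-\rho)\beta_1}-\sqrt{2\rho}\Big)>\lambda\sqrt{\beta t/v(t)} .
$$
The last inequality holds for small $t$ because $\rho\to0$ and $t/v(t)\to1$. By Slepian's inequality,
$$
\mathbb P\Big(\max_QY(\cdot,t)\le\sqrt\beta\Big)\le\mathbb P\Big(\max_ig_i\le\lambda\sqrt{\beta t/v(t)}\Big)\le2t^{2\nu}.
$$

The same bound holds for $-Y$. By the intermediate value theorem, $Y(\cdot,t)$ therefore omits the value $\sqrt\beta$ on $Q$ with probability at most $4t^{2\nu}$. There are at most $Ct^{-\nu}$ dyadic cubes to consider, and $\sum_kr_k^\nu<\infty$. The Borel–Cantelli lemma finishes the proof. ∎

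### Free steps and steered steps

Fix a realisation of the field for which (4) holds and the conclusion of Lemma 2 holds for all rational $\beta<\beta'$. The field stays fixed for the rest of this section. Let $\gamma\in(0,1]$.

Put $n_k=\log_2(1/r_k)$. Let $b_k$ be the least integer $b\ge n_k$ such that $Z(\cdot,r_k)$ oscillates by at most $\sqrt{r_k}$ on every dyadic cube of generation $b$. Put
$$
a_k=b_{k-1}+\lfloor(1-\gamma)n_k\rfloor .
$$
By (4) and (1),
$$
b_k/n_k\to1,\qquad a_k/n_k\to1-\gamma .
$$
So there is $k_0$ such that $b_{k-1}\le a_k<b_k$ for all $k>k_0$.

We choose dyadic cubes $Q_0\supset Q_1\supset\cdots$, with $Q_n$ of generation $n$. Fix them arbitrarily for $n\le b_{k_0}$. Then, for each $k>k_0$, proceed as follows.

* **Free steps, $b_{k-1}<n\le a_k$.** Choose $Q_n$ uniformly among the children of $Q_{n-1}$, independently of earlier choices.
* **Steered steps, $a_k<n\le b_k$.** Let $x_k$ be a point of $Q_{a_k}$ that minimises $|Y(\cdot,r_k)-\sqrt\gamma|$. Let $Q_n$ be a child of $Q_{n-1}$ containing $x_k$. Break all ties lexicographically.

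Let $X$ be the unique point of $\bigcap_nQ_n$, and let $\mu$ be its law under the free choices.

**The point $X$ always lies in $S^\gamma$.** Take rational numbers $0<\beta<\beta'<\gamma$. For large $k$, the side $2^{-a_k}$ of $Q_{a_k}$ is at least $r_k^{1-\beta'}$. Lemma 2 and the choice of $x_k$ then give
$$|Y(x_k,r_k)-\sqrt\gamma|\le\sqrt\gamma-\sqrt\beta.$$
Letting $\beta\uparrow\gamma$ shows that $Y(x_k,r_k)\to\sqrt\gamma$. Both $X$ and $x_k$ lie in $Q_{b_k}$, so
$$
|Y(X,r_k)-Y(x_k,r_k)|\le\sqrt{r_k}/\varphi(r_k)\to0 .
$$
Hence $X\in S^\gamma$. In particular $S^\gamma\ne\emptyset$ and $\mu(S^\gamma)=1$.

**The measure $\mu$ is spread out.** Let $F(n)$ be the number of free steps among $1,\dots,n$. A dyadic cube determines its ancestors, so a given cube of generation $n$ equals $Q_n$ with probability at most $2^{-\nu F(n)}$.

The ratio $F(n)/n$ does not decrease at a free step and does not increase at a steered step. Its minimum over $b_{k-1}\le n\le b_k$ is therefore attained at an endpoint. Since
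$$F(b_k)/b_k\ge\lfloor(1-\gamma)n_k\rfloor/b_k\to1-\gamma,$$
we obtain $\liminf_nF(n)/n\ge1-\gamma$.

A Borel set $U$ of diameter at most $2^{-n}$ meets at most $3^\nu$ dyadic cubes of generation $n$. So, for each $\alpha<\nu(1-\gamma)$ and all large $n$,
$$
\mu(U)\le3^\nu2^{-\nu F(n)}\le3^\nu2^{-n\alpha}.
$$
The mass distribution principle gives $\dim_{\mathcal H}S^\gamma\ge\nu(1-\gamma)$. Together with $S^\gamma\subset T^\gamma$ and Section 3, this proves the Theorem. ∎

## 5. Two complements

Neither complement is needed for the Theorem.

### 5.1. There are no perfect thick points

Chen [2, Theorem 13] also proved, using the Cameron–Martin formula, that for each $\gamma>0$ there is almost surely no $x$ with $\lim_{t\downarrow0}R(x,t)=\sqrt\gamma$. A stronger statement follows from the argument for part 1.

**Proposition.** *Almost surely, $\liminf_{t\downarrow0}R(x,t)\le0$ for every $x\in K$.*

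*Proof.* For $m\ge1$, put $W(x,t)=\sum_{i=0}^{m-1}2^iZ(x,4^{-i}t)$. Summing geometric series gives
$$
\sum_{i<m}2^i|\Psi(4^{-i}r)|\le C\sum_{i<m}\min(2^i,2^{-i}r)\le C\min(r,\sqrt r,2^m).
$$
So by (2),
$$
\mathbb EW(x,t)^2\le Ct\int_0^\infty\min(r^2,r,4^m)\,\frac{dr}{r^2}\le Amt,
$$
with $A$ independent of $m$.

The centred Gaussian field $W/\sqrt{Am}$ thus has variance at most $t$. It also satisfies Lemma 1(c), with a constant depending on $m$. The proof of part 1 used nothing else. Hence, almost surely,
$$\limsup_{t\downarrow0}W(x,t)/\varphi(t)\le\sqrt{Am}\quad\text{for all }x\in K\text{ and all }m.$$

Suppose that $\liminf_{t\downarrow0}Y(x,t)\ge a>0$ for some $x$. Since $2^i\varphi(4^{-i}t)/\varphi(t)\to1$, we get $ma\le\sqrt{Am}$ for every $m$. This is impossible. ∎

### 5.2. Fields of higher order

The theorems of [2] are stated for the field treated above. Section 3.3 of [2] outlines an extension to the covariance $(I-\Delta)^{-p}$, for integers $2\le p<\nu/2$, using averages of the form
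$$
h_t(x)=\sum_{l=0}^{p-1}c_l(t)\,h\big(t^l\partial_t^l\sigma_{x,t}\big).
$$
Our proofs cover all such averages for which $c_l(t)\to c_l$ as $t\to0$, with the limits $c_l$ not all zero. This includes the plain sphere average.

First let the coefficients be constant, and take $\kappa=(\nu+1)/2-p\ge1$. Then (2) holds with
$$
w(r)=\Big(\frac{r^2}{1+r^2}\Big)^p,\qquad\Psi(r)=\text{const}\cdot\sum_{l<p}c_l\,r^{\kappa+l}j^{(l)}(r).
$$
Since $1\le\kappa+l\le(\nu-1)/2$, the function $\Psi$ is bounded and Lipschitz and vanishes at $0$. It is not identically zero, because the distributions $\partial_t^l\sigma_{x,t}$ are linearly independent. So all the arguments above apply unchanged.

Now let the coefficients vary. Part 1, applied to each summand and to its negative, shows that almost surely
$$t^\kappa h(t^l\partial_t^l\sigma_{x,t})=O(\varphi(t))\quad\text{as }t\to0,\text{ for every }x\in K.$$
Replacing $c_l(t)$ by $c_l$ therefore changes $Z(x,t)$ by $o(\varphi(t))$ pointwise, and by $o(\sqrt t)$ in $L^2$. So it changes $R(x,t)$ by $o(1)$, which affects none of the conclusions.

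Finally, the particular coefficients of [2, §3.3] do converge. They are determined by the equations
$$\sum_{l<p}c_l(t)\,t^lu_i^{(l)}(t)=u_i(0),\qquad 0\le i<p,$$
where the $u_i$ form a basis of the smooth radial solutions of $(I-\Delta)^pu=0$. This basis can be chosen with power series $u_i(t)=t^{2i}(1+O(t^2))$. Divide the $i$th equation by $t^{2i}$. The right side becomes $\delta_{i0}$, and the matrix of the system converges to
$$\big(2i(2i-1)\cdots(2i-l+1)\big)_{0\le i,l<p}.$$
Column operations turn this into the Vandermonde matrix with nodes $0,2,\dots,2p-2$. It is thus invertible, and $(c_l(t))_{l<p}$ converges to a nonzero vector.

## References

1. R. J. Adler and J. E. Taylor, *Random Fields and Geometry*, Springer, 2007.
2. L. Chen, Thick points of high-dimensional Gaussian free fields, *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018), 1492–1526. arXiv:1512.07125.
3. L. Chen, Steep points of Gaussian free fields in any dimension, arXiv:1802.03034.
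4. K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 2nd ed., Wiley, 2003.
5. X. Hu, J. Miller and Y. Peres, Thick points of the Gaussian free field, *Ann. Probab.* 38 (2010), 896–926.
6. D. Khoshnevisan, Y. Peres and Y. Xiao, Limsup random fractals, *Electron. J. Probab.* 5 (2000), 1–24.
7. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
8. S. Orey and S. J. Taylor, How often on a Brownian path does the law of iterated logarithm fail?, *Proc. London Math. Soc.* (3) 28 (1974), 174–192.
9. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
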